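# String functions of admissible representations and meromorphic Jacobi forms in several variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the modular behaviour of the Fourier coefficients of meromorphic Jacobi forms of definite index in any number of variables, with poles of any order along torsion hyperplanes. As an application we extend the Kac–Peterson theorem on string functions to all admissible representations of nonzero level of all affine Kac–Moody algebras. The string functions are mock modular at positive level and false modular at negative level. If the representation is not integrable, each of them has depth exactly equal to the rank.

## 1. Introduction

Write $\mathbf e(t)=e^{2\pi it}$, $q^r=\mathbf e(r\tau)$ and $v=\operatorname{Im}\tau>0$.

### 1.1. The problem and previous results

For $0<\operatorname{Im}\zeta_i<v$, consider

$$K_n(\zeta)=\Big(\sum_{m_1,\dots,m_n\ge0}-(-1)^n\sum_{m_1,\dots,m_n<0}\Big)q^{\sum_{i<j}m_im_j}\,\mathbf e\big(\textstyle\sum_i m_i\zeta_i\big).$$

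Kronecker's identity says that $K_2$ is a theta quotient. Mortenson [M] asked for its higher-dimensional generalizations and proved that $K_3$ is mixed mock modular. We show in §7 that $K_n$ is a Fourier coefficient of a meromorphic Jacobi form in $n-2$ variables. His question is therefore part of a larger one: *what are the modular properties of such Fourier coefficients?*

The central examples are the string functions of affine Kac–Moody algebras. Kac and Peterson [KP] proved that these are modular forms for integrable representations. For the admissible representations of Kac and Wakimoto [KW1], the characters have poles and that argument fails. In 2026, Konenkov and Mortenson [KM] described the determination of the explicit forms and modularity of string functions as a "long-standing, yet wide-open, problem". To my knowledge, the best previous results are the following.

- **One elliptic variable.** Positive index gives mock modular forms, by Zwegers [Z], Dabholkar–Murthy–Zagier [DMZ], Bringmann–Folsom [BF] and Olivetto [O]. Negative index gives partial theta functions, by Bringmann–Rolen–Zwegers [BRZ].
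- **String functions of $A_1^{(1)}$.** These were studied by Auger–Creutzig–Ridout [ACR], Borozenets–Mortenson [BM] and Konenkov–Mortenson [KM].
- **Rank two.** Examples of types $A_2$ and $B_2$ at particular negative levels were treated by Bringmann, Kaszian and Milas with Zwegers [BKMZ] and with Nazaroglu [BKMN1]. Those papers raise the problem for $\mathfrak{sl}_N$ at level $-N/2$ and for other Lie algebras.
- **Related classes.** Completions are known for indefinite theta series [ABMP, N], false theta series [BN, BKMN2] and lattice Appell functions [CM]. Constant terms of index zero are treated in [OP, LZ].

### 1.2. Depth

Fix a sign $\varepsilon$. The case $\varepsilon=1$ is called *mock* and the case $\varepsilon=-1$ *false*. Following [BN, BKMN2], we use a second modular variable. Let

$$\mathcal D=\{P=(\tau,w,\sqrt s):\ \tau\in\mathbb H,\ -\varepsilon w\in\mathbb H,\ s=-i\varepsilon(\tau-w)\ne0\}.$$

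If $\varepsilon=1$ we require $\operatorname{Re}\sqrt s>0$. If $\varepsilon=-1$ both square roots are allowed. In either case the fibre over each $\tau$ is connected.

The group $SL_2(\mathbb Z)$ acts on $\tau$ and $w$ as usual, and by $\sqrt s\mapsto\sqrt s/(\sqrt{c\tau+d}\sqrt{cw+d})$. The second root is the same branch as the first if $\varepsilon=-1$, and its Schwarz reflection if $\varepsilon=1$. We write $S=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$.

Let $J(\gamma,\tau)$ be the automorphy factor of $\sum_m q^{m^2}$. A function $F$ on $\mathcal D$ *has weight* $\kappa\in\frac12\mathbb Z$ if $F(\gamma P)=J(\gamma,\tau)^{2\kappa}F(P)$ for all $\gamma$ in some congruence subgroup. For example, $\widehat E_2=E_2(\tau)-6\varepsilon/(\pi s)$ has weight $2$.

For $\ell>0$ with $\ell^2,\,a/\ell\in\mathbb Q$, define the unary theta series

$$\theta^j_{a,\ell}(w)=\sum_{r\in a+\ell\mathbb Z}r^j\,\mathbf e(-\varepsilon wr^2/2).$$

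**Definition.** Put $\widehat{\mathcal M}^{-1}=0$. Let $\widehat{\mathcal M}^d$ be the $\mathbb C[\widehat E_2]$-module generated by the holomorphic functions $F$ on $\mathcal D$ that have a weight and whose derivative at fixed $\tau$ is a finite sum

$$\partial_sF=\sum_i s^{j_i-3/2}\,\theta^{j_i}_{a_i,\ell_i}(w)\,F_i,\qquad j_i\in\{0,1\},\quad F_i\in\widehat{\mathcal M}^{d-1}.\tag{1.1}$$

The *holomorphic part* of $F$ is $F^+(\tau)=\lim_{\sqrt s\to+\infty}F$, which exists by §2. Let $\mathcal M^d$ be the span of the functions $q^rF^+$ with $r\in\mathbb Q$ and $F\in\widehat{\mathcal M}^d$. Its elements have *depth at most $d$*.

For $\varepsilon=1$ and $w=\bar\tau$, this is the recursive definition of Zagier and Zwegers (see [BKMN2]), with shadows restricted to unary theta series. We count $E_2$ and rational powers of $q$ as having depth zero, since both are needed already in one variable. We impose no growth condition at the cusps. In our applications the forms of depth zero that occur come from Laurent coefficients of theta quotients, so they are meromorphic there.

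### 1.3. String functions

Let $\mathfrak g$ be an affine Kac–Moody algebra, twisted or not, with $n+1$ simple roots. We use the notation of [K]: $Q$ is the root lattice, $\delta$ is the null root, and a bar denotes the finite part. If $\lambda$ has level $k\ne0$ and $\mu\in\lambda+Q$, the string function is

$$c^\lambda_\mu(\tau)=q^{\frac{|\lambda+\rho|^2}{2(k+h^\vee)}-\frac{|\rho|^2}{2h^\vee}-\frac{|\mu|^2}{2k}}\sum_{m\in\mathbb Z}\dim L(\lambda)_{\mu-m\delta}\;q^m .$$

**Theorem A.** *Let $\lambda$ be admissible of level $k\ne0$, let $\varepsilon=\operatorname{sgn}k$, and let $\mu\in\lambda+Q$.*

**(1)** *We have $c^\lambda_\mu\in\mathcal M^n$. More precisely, there is an explicit $\widehat c^{\,\lambda}_\mu\in\widehat{\mathcal M}^n$ of weight $-n/2$ with $c^\lambda_\mu-(\widehat c^{\,\lambda}_\mu)^+\in\mathcal M^{n-1}$. If $\mu/k$ is dominant, then $(\widehat c^{\,\lambda}_\mu)^+=c^\lambda_\mu$. In general $(\widehat c^{\,\lambda}_\mu)^+=\pm c^{\lambda'}_{\mu'}$, with $\lambda'$ admissible of level $k$ and $\mu'/k$ dominant.*

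**(2)** *If $L(\lambda)$ is not integrable, then $c^\lambda_\mu\notin\mathcal M^{n-1}$.*

**(3)** *Suppose $\mathfrak g$ is untwisted and $\lambda$ is principal admissible. Let $p'$ be the denominator of $k$, and let $(S_{\lambda\lambda'})$ be the Kac–Wakimoto $S$-matrix of level $k$. Then*

$$\widehat c^{\,\lambda}_\mu(SP)=\frac{\mathbf e(\varepsilon n/8)\,\tau^{-n/2}}{|\bar P/kp'^2\bar Q^\vee|^{1/2}}\sum_{\lambda'}\ \sum_{\bar\mu'\in(\bar\lambda'+\bar Q)/kp'\bar Q^\vee}S_{\lambda\lambda'}\;\mathbf e\Big(\frac{(\bar\mu|\bar\mu')}{k}\Big)\,\widehat c^{\,\lambda'}_{\mu'}(P),$$

*where $\bar P$ and $\bar Q^\vee$ are the finite weight and coroot lattices.*

**(4)** *If $k<0$, then $c^\lambda_\mu$ is a finite sum of quasimodular forms times rank $n$ partial theta series, as in Theorem B(c).*

For $p'=1$, part (3) is the Kac–Peterson transformation law. The known positive-level formulas for $A_1^{(1)}$ are linear in Appell–Lerch functions, with modular coefficients, and such expressions have depth at most one. Part (2) shows that in higher rank no string function of a non-integrable admissible module of positive level has such a formula.

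### 1.4. The general theorem

Let $V$ be a Euclidean space of dimension $n$, with a rational structure $V_{\mathbb Q}$ on which the inner product is rational. Extend the product bilinearly to $V_{\mathbb C}$, and write $z=x\tau+y$ with $x,y\in V$. For $\mu,\nu\in V_{\mathbb Q}$, put

$$T_{\mu,\nu}\phi(z)=\mathbf e\big(\varepsilon(\tau\mu^2/2+\mu\cdot z)\big)\,\phi(z+\mu\tau+\nu).$$

For fixed $\tau$, call a meromorphic function $\phi$ on $V_{\mathbb C}$ *$\varepsilon$-elliptic* if:

- $T_{\mu,\nu}\phi=\phi$ for all $\mu,\nu$ in an even lattice $L\subset V_{\mathbb Q}$ of full rank;
- its poles lie on the hyperplanes $\alpha\cdot z\in\mathbb Z\tau+\mathbb Z$, where $\alpha$ runs over a finite set $\mathcal A\subset V_{\mathbb Q}\setminus\{0\}$.

By enlarging the arrangement, we assume that $\mathcal A\subset L^*$ and that no two elements of $\mathcal A$ are proportional.

A *Jacobi form of weight $\kappa$* is a meromorphic function on $\mathbb H\times V_{\mathbb C}$ with these two properties that also satisfies, on a congruence subgroup,

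$$\phi\Big(\gamma\tau,\frac z{c\tau+d}\Big)=J(\gamma,\tau)^{2\kappa}\,\mathbf e\Big(\frac{\varepsilon cz^2}{2(c\tau+d)}\Big)\phi(\tau,z).$$

Thus $\varepsilon$ is the sign of the index. As usual, every $T_{\mu,\nu}\phi$ is again a Jacobi form of weight $\kappa$, for a smaller lattice and group.

The *walls* $\alpha\cdot x\in\mathbb Z$ divide $V$ into *chambers*. For $x$ in a chamber there is an expansion

$$\phi=\sum_{\mu\in L^*}h_\mu(\tau;x)\,q^{\varepsilon\mu^2/2}\,\mathbf e(\varepsilon\mu\cdot z),$$

whose coefficients depend only on the chamber.

**Theorem B.** *Let $\phi$ be a Jacobi form of weight $\kappa$.*

**(a)** *For each $\mu\in L^*/L$ there is $\widehat h_\mu\in\widehat{\mathcal M}^n$ of weight $\kappa-n/2$, given by the integral (3.4). Its holomorphic part is the average of $h_\mu(\tau;x)$ over the chambers around $x=-\mu$, weighted by solid angle. In every chamber, $h_\mu(\tau;x)-\widehat h_\mu^+\in\mathcal M^{n-1}$.*

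**(b)** *If $\phi(-1/\tau,z/\tau)=\tau^\kappa\mathbf e(\varepsilon z^2/2\tau)\psi(\tau,z)$, then*

$$\widehat h_\mu[\phi](SP)=\frac{\mathbf e(\varepsilon n/8)\,\tau^{\kappa-n/2}}{|L^*/L|^{1/2}}\sum_{\nu\in L^*/L}\mathbf e(\varepsilon\mu\cdot\nu)\,\widehat h_\nu[\psi](P).$$

**(c)** *If $\varepsilon=-1$, each $h_\mu(\tau;x)$ is a finite sum of terms $f(\tau)\sum_\nu p(\nu)q^{\nu^2/2}$. Here $f$ is quasimodular, $p$ is a polynomial, and $\nu$ runs over the points of a rational lattice coset in a translate of a rational simplicial cone.*

The choice $x=-\mu$ comes from [DMZ]. Formally, $\widehat h_\mu$ is a Gaussian average of $h_\mu(\tau;x)$ over all chambers, in the spirit of [Z, ABMP]. Equivalently, it is the integral of $\phi$ against a theta function over a torus; compare the regularized integrals of [LZ] in index zero.

That integral diverges in general. We deform it so that the integrand vanishes near the poles (§3), and we compute its derivative by residues (§4). The lower bound on depth comes from the positivity of weight multiplicities (§§5–6). Level zero and indefinite index are not treated.

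## 2. Completions are unique

Let $F\in\widehat{\mathcal M}^d$ and fix $\tau$. As $s\to+\infty$, the series $\theta^0$ is bounded and $\theta^1$ decays exponentially. Induction using (1.1) gives $\partial_sF=O(s^{-3/2})$, so $F^+$ exists.

Near the real $w$-axis we have $\theta^0=O(|\operatorname{Im}w|^{-1/2})$. Since $\theta^1$ is a cusp form of weight $3/2$, we also have $\theta^1=O(|\operatorname{Im}w|^{-3/4})$. Both exponents exceed $-1$. By induction, $F$ therefore extends continuously to real $w$ on each sheet.

**Proposition 2.1.** *Let $F_i\in\widehat{\mathcal M}^d$ have weights $\kappa_i$, and suppose that the pairs $(r_i,\kappa_i)$ are distinct. If $\sum_iq^{r_i}F_i^+=0$, then every $F_i$ is zero.*

*Proof.* Fix $\tau$, and let $\Gamma(N)$ be a common group for the $F_i$. For $\gamma\in\Gamma(N)$ not fixing $\infty$, the transformation law gives

$$F_i^+(\gamma\tau)=J(\gamma,\tau)^{2\kappa_i}F_i(P_\gamma),$$

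where $P_\gamma$ is a boundary point over $(\tau,\gamma^{-1}\infty)$. Hence

$$\sum_i\mathbf e(r_i\gamma\tau)\,J(\gamma,\tau)^{2\kappa_i}F_i(P_\gamma)=0.$$

Choose $\gamma_1,\gamma_2\in\Gamma(N)$ with $t_1=\gamma_1\infty$ and $t_2=\gamma_2^{-1}\infty$ finite. Take $\gamma=\gamma_1\begin{pmatrix}1&Nm\\0&1\end{pmatrix}\gamma_2$ and let $m\to\infty$. Then $\gamma\tau\to t_1$, $\gamma^{-1}\infty\to t_2$ and $|J(\gamma,\tau)|\to\infty$. With $\kappa=\max\kappa_i$, we obtain

$$\sum_{\kappa_i=\kappa}\mathbf e(r_it_1)F_i(P)=0$$

for one of the at most two boundary points $P$ over $(\tau,t_2)$.

The possible values of $t_1$ are dense in $\mathbb R$. So for fixed $t_2$, one choice of $P$ occurs for a set of $t_1$ with an accumulation point. At this $P$, all $F_i$ of weight $\kappa$ vanish.

For such an $F_i$, the product of its values over the sheets is holomorphic in $w\neq\tau$, continuous up to $\mathbb R$, and zero on a dense subset of $\mathbb R$. It vanishes identically by the reflection principle. The fibre is connected, so $F_i=0$. Now repeat with the next weight. ∎

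In particular:

$$\text{if }F\in\widehat{\mathcal M}^n\text{ has a weight and }F^+\in\mathcal M^{n-1},\text{ then }F\in\widehat{\mathcal M}^{n-1}.\tag{2.1}$$

## 3. The completion

### 3.1. Definition

Let $\phi$ be $\varepsilon$-elliptic. Let $\operatorname{CT}_x\phi$ be its constant term, that is, the mean of $\phi(x\tau+y)$ over $y\in V/L$. The elliptic law shows that

$$|\phi(x\tau+y)|\,e^{-\pi\varepsilon vx^2}\ \text{ is periodic under }L\times L.\tag{3.1}$$

Each polar hyperplane has the form $Z=\{u\cdot z=a\tau+b\}$ with $u$ a unit vector. In real coordinates it is $\{u\cdot x=a,\ u\cdot y=b\}$.

A *collapse* is a smooth map $\sigma:(x,y)\mapsto(\tilde x,\tilde y)$ of $V\times V$ that commutes with translations by $L\times L$ and maps a neighbourhood of each polar hyperplane $Z$ into $Z$. Collapses form a convex set.

To construct one, choose a locally finite partition of unity $\{f_i\}$ on $V$ and points $p_i$, both $L$-equivariantly, such that every wall meeting $\operatorname{supp}f_i$ contains $p_i$. This is possible because each point has a neighbourhood that meets only walls through that point. Put $\sigma_0(x)=\sum_if_i(x)p_i$. Then $\sigma_0\times\sigma_0$ is a collapse.

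Given a collapse, set

$$\tilde z=\tilde xw+\tilde y,\qquad \eta=z-\tilde x\tau-\tilde y,\qquad \xi=\sqrt s\,\frac{z-\tilde z}{\tau-w}=\sqrt s\,\tilde x-\frac{i\varepsilon\eta}{\sqrt s}.$$

Both $\eta$ and $x-\tilde x$ are bounded. Using orthonormal coordinates and the orientation $\bigwedge_i(dx_i\wedge dy_i)$, define

$$I[\phi]=\frac1{\operatorname{vol}(V/L)}\int_{V\times V/L}\omega,\qquad \omega=\phi(z)\,e^{-\pi\xi^2}\bigwedge_{i=1}^n(d\xi_i\wedge dz_i).\tag{3.2}$$

For $n=0$ put $I[\phi]=\phi$.

Near $Z$, with $t=u\cdot z-a\tau-b$, we have

$$u\cdot\xi=\sqrt s\,a-i\varepsilon t/\sqrt s.\tag{3.3}$$

This is a holomorphic function of $z$, so its differential has zero wedge product with $dz_1\wedge\dots\wedge dz_n$. **Hence $\omega$ vanishes in a neighbourhood of the poles.**

Elsewhere, (3.1) gives $\omega=O(e^{-\pi|\operatorname{Im}w|x^2+C|x|})$. So (3.2) converges. If $\phi$ is a Jacobi form, $I[\phi]$ is holomorphic on $\mathcal D$.

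The integral does not depend on $\sigma$. Indeed, $\omega$ is the pullback of a meromorphic form of top degree in $(z,\xi)$, which is closed. Along the linear homotopy between two collapses, (3.3) continues to hold. The pullback to the homotopy therefore also vanishes near the poles, and Stokes' theorem applies.

It follows that $I$ is linear and independent of $L$, and that $I[T_{0,\nu}\phi]=I[\phi]$ for $\nu\in V_{\mathbb Q}$. A piecewise linear collapse gives the same value, by mollification and dominated convergence.

Since $h_\mu(\tau;x)=\operatorname{CT}_{x+\mu}(T_{-\mu,0}\phi)$, we define

$$\widehat h_\mu=I[T_{-\mu,0}\phi].$$

### 3.2. Modularity

We have $e^{-\pi\xi^2}=\mathbf e\big(\varepsilon(z-\tilde z)^2/2(\tau-w)\big)$. Under $x\mapsto x+\nu$ with $\nu\in L$, the product $\phi\,e^{-\pi\xi^2}$ is multiplied by $\mathbf e(-\varepsilon(w\nu^2/2+\nu\cdot\tilde z))$. Translating by $\mu$ and folding the $x$-integral gives

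$$\widehat h_\mu=\frac{(\sqrt s)^n}{\operatorname{vol}(V/L)}\int_{(V/L)^2}\phi(\tau,z)\,\Theta_\mu(w,\tilde z)\,\mathbf e\Big(\frac{\varepsilon(z-\tilde z)^2}{2(\tau-w)}\Big)\bigwedge_i\frac{d\tilde z_i\wedge dz_i}{w-\tau},\tag{3.4}$$

where

$$\Theta_\mu(w,\tilde z)=\sum_{\nu\in\mu+L}\mathbf e\big(-\varepsilon(w\nu^2/2+\nu\cdot\tilde z)\big)$$

is an ordinary theta function.

Replace $(\tau,z,w,\tilde z)$ by $(\gamma\tau,\frac z{c\tau+d},\gamma w,\frac{\tilde z}{cw+d})$. In real coordinates this applies the same orientation-preserving automorphism to $(x,y)$ and to $(\tilde x,\tilde y)$. It thus carries collapses to collapses. The differential form at the end of (3.4) is invariant, and

$$\frac{\big(\frac z{c\tau+d}-\frac{\tilde z}{cw+d}\big)^2}{\gamma\tau-\gamma w}=\frac{(z-\tilde z)^2}{\tau-w}-\frac{cz^2}{c\tau+d}+\frac{c\tilde z^2}{cw+d}.$$

The last two terms cancel the exponential automorphy factors of $\phi$ and $\Theta_\mu$.

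On a small enough congruence subgroup, the remaining factor of $\Theta_\mu$ is $(\sqrt{cw+d})^n$, with the branch matched to $J(\gamma,\tau)$. It cancels against the transformation of $(\sqrt s)^n$, leaving $J(\gamma,\tau)^{-n}$. So $\widehat h_\mu$ has weight $\kappa-n/2$.

For $\gamma=S$, Poisson summation gives

$$\Theta_\mu\Big(-\frac1w,\frac{\tilde z}w\Big)=\frac{(i\varepsilon w)^{n/2}}{|L^*/L|^{1/2}}\,\mathbf e\Big(-\frac{\varepsilon\tilde z^2}{2w}\Big)\sum_{\nu\in L^*/L}\mathbf e(\varepsilon\mu\cdot\nu)\,\Theta_\nu(w,\tilde z).$$

Since $\sqrt{i\varepsilon w}=\mathbf e(\varepsilon/8)\sqrt w$ for principal branches, this proves Theorem B(b).

### 3.3. The holomorphic part

**Proposition 3.1.** *As $\sqrt s\to+\infty$, $I[\phi]$ tends to the solid-angle average of $\operatorname{CT}_x\phi$ over the chambers around $0$.*

*Proof.* Use $\sigma=\sigma_0\times\sigma_0$ with $\sigma_0$ piecewise linear. Divide the domain periodically into bounded product cells on which $\sigma$ is affine. The cells whose closures contain no zero of $\tilde x$ contribute an exponentially small total.

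Finitely many cells remain. On them $\phi$ is bounded on the support of $\omega$, and

$$e^{-\pi\xi^2}=e^{-\pi s\tilde x^2}\big(1+O(|\tilde x|+s^{-1})\big).$$

Suppose that $x\mapsto\tilde x$ has rank $p$ on such a cell. The integral of $e^{-\pi s\tilde x^2}$ over the cell is $O(s^{-p/2})$. A nonzero wedge product contains at most $p$ factors $d\tilde x_i$, so $\bigwedge(d\xi_i\wedge dz_i)=O(s^{p-n/2})$. The cell therefore contributes $O(s^{(p-n)/2})$, which tends to zero if $p<n$.

If $p=n$, the leading term of the wedge product is $s^{n/2}\bigwedge(d\tilde x_i\wedge dy_i)$. All error terms contribute $O(s^{-1/2})$. Integrating over $y$ gives

$$I[\phi]=\sum_C(\operatorname{CT}_C\phi)\int_C\sigma_0^*\big(s^{n/2}e^{-\pi sx^2}dx\big)+o(1),$$

where $C$ runs over the chambers.

The linear homotopy from $\sigma_0$ to the identity keeps each wall inside itself. By Stokes' theorem we may therefore delete $\sigma_0^*$. The Gaussian now concentrates at $0$, which proves the claim. ∎

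## 4. The differential equation

For $\alpha\in\mathcal A$, put $u=\alpha/|\alpha|$ and $V'=u^\perp$. Choose $\ell>0$ with $\ell u\in L$ and $\ell/|\alpha|\in\mathbb Z$. For $a,b\in|\alpha|^{-1}\mathbb Z$, put

$$\phi_{a,b}(t,z')=(T_{au,bu}\phi)(tu+z'),\qquad t\in\mathbb C,\ z'\in V'_{\mathbb C}.$$

This depends only on $a$ and $b$ modulo $\ell$. Its Laurent coefficients at $t=0$ are $\varepsilon$-elliptic on $V'$. We write $I'$ for the functional (3.2) on $V'$.

**Proposition 4.1.** *For every $\varepsilon$-elliptic $\phi$,*

$$\partial_sI[\phi]=\sum_{\alpha\in\mathcal A}\frac{\pi i}{\ell\sqrt s}\sum_{a,b\bmod\ell}I'\Big[\operatorname*{Res}_{t=0}\Big(\theta^1_{a,\ell}+\frac{i\varepsilon t}s\,\theta^0_{a,\ell}\Big)e^{\pi t^2/s}\,\phi_{a,b}(t,\cdot)\Big].\tag{4.1}$$

*Proof.* Take a smooth collapse of the whole arrangement. Away from the poles, Cartan's formula gives $\partial_s\omega=d\Xi$, where

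$$\Xi=\phi\,e^{-\pi\xi^2}\sum_j(\partial_s\xi_j)\,dz_j\wedge\bigwedge_{i\ne j}(d\xi_i\wedge dz_i).$$

Near the intersection of two hyperplanes of the arrangement, two independent components of $\xi$ are holomorphic functions of $z$, by (3.3). So $\Xi=0$ there. Near a single hyperplane $Z$, take $u$ as the first basis vector. Then only the term $j=1$ survives.

Remove a thin tube $|t|<\varrho$ around each $Z$. The form $\omega$ vanishes inside the tubes, and the tubes overlap only where $\Xi=0$. By Stokes' theorem, $\int\partial_s\omega$ is the sum over $Z$ of

$$\oint_{|t|=\varrho}(\partial_s\xi_1)\,e^{-\pi\xi_1^2}\Big(\int_{t\text{ fixed}}\phi\,e^{-\pi\xi'^2}\bigwedge_{i\ge2}(d\xi_i\wedge dz_i)\Big)dt,$$

with $\xi_1$ given by (3.3). The circle runs counterclockwise, because $dx_1\wedge dy_1$ is opposite to the complex orientation.

Restricting $\sigma$ to the slice with fixed $t$ and projecting gives a self-map of $V'\times V'$. For small $\varrho$, all these maps with $|t|\le\varrho$ collapse one fixed neighbourhood of the arrangement induced on $Z$. The poles on the slices lie in a smaller neighbourhood.

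The homotopy argument of §3.1 thus lets us use the map for $t=0$ on every slice. The inner integrand is then supported away from the other polar hyperplanes. We may therefore do the $t$-integral first, by residues.

Write $u\cdot L=\ell_0\mathbb Z$. In $V\times V/L$, the hyperplanes with normal $u$ are indexed by $a$ and by $b$ modulo $\ell_0$. Also $\operatorname{vol}(V/L)=\ell_0\operatorname{vol}(V'/(L\cap V'))$. By translation invariance of $I'$, we may replace $\ell_0^{-1}\sum_{b\bmod\ell_0}$ by $\ell^{-1}\sum_{b\bmod\ell}$. Hence

$$\partial_sI[\phi]=\sum_\alpha\frac{2\pi i}\ell\sum_a\sum_{b\bmod\ell}I'\Big[\operatorname*{Res}_{t=0}\,(\partial_s\xi_1)\,e^{-\pi\xi_1^2}\phi\big((a\tau+b+t)u+\cdot\,\big)\Big].$$

Finally, $\partial_s\xi_1=(a+i\varepsilon t/s)/(2\sqrt s)$ and

$$e^{-\pi\xi_1^2}\phi\big((a\tau+b+t)u+z'\big)=\mathbf e(-\varepsilon wa^2/2)\,e^{\pi t^2/s}\,\phi_{a,b}(t,z').$$

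Summing $a$ over its classes modulo $\ell$ gives (4.1). ∎

### Proof of Theorem B(a)

We use induction on $n$, the case $n=0$ being trivial. Replacing $\phi$ by $T_{-\mu,0}\phi$, assume $\mu=0$. Expand

$$e^{\varepsilon\pi^2E_2t^2/6}\,\phi_{a,b}(t,z')=\sum_m\psi_m(\tau,z')\,t^m.\tag{4.2}$$

The transformation law of $E_2$ shows that $\psi_m$ is a Jacobi form of weight $\kappa+m$ on $V'$. Moreover,

$$e^{\pi t^2/s}\phi_{a,b}=e^{-\varepsilon\pi^2\widehat E_2t^2/6}\sum_m\psi_mt^m.$$

By induction, (4.1) is therefore of the form (1.1) with $d=n$. Together with §3.2, this gives $I[\phi]\in\widehat{\mathcal M}^n$. Proposition 3.1 identifies its holomorphic part.

It remains to compare chambers. Let $au+x'$ be a generic point of a wall, and put $x^\pm=(a\pm\varrho)u+x'$ with $\varrho$ small. The residue theorem gives

$$\operatorname{CT}_{x^-}\phi-\operatorname{CT}_{x^+}\phi=\frac{2\pi i}\ell\,q^{-\varepsilon a^2/2}\sum_{b\bmod\ell}\operatorname{CT}_{x'}\operatorname*{Res}_{t=0}\,\mathbf e(-\varepsilon at)\,\phi_{a,b}(t,\cdot).\tag{4.3}$$

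By (4.2) and induction, this lies in $\mathcal M^{n-1}$. Any two chambers are joined by finitely many such crossings. ∎

### Proof of Theorem B(c)

Let $\varepsilon=-1$, and again assume $\mu=0$. We prove by induction that there are finitely many data $(f_i,p_i,\nu_i+L_i,\mathcal C_i)$ of the stated kind such that

$$\operatorname{CT}_x\phi=\sum_if_i(\tau)\sum_{\substack{\nu\in\nu_i+L_i\\ \nu-x\in\mathcal C_i}}p_i(\nu)\,q^{\nu^2/2}$$

for all $x$ outside a countable union of hyperplanes.

Choose $d\in L\setminus\{0\}$ parallel to no wall, and choose the signs of the $\alpha$ so that $u\cdot d>0$. By (3.1), $\operatorname{CT}_{x+md}\phi\to0$ as the integer $m\to\infty$. So $\operatorname{CT}_x\phi$ is the sum of the jumps (4.3) along the ray $x+\mathbb R_{>0}d$.

The ray meets the wall indexed by $(u,a)$ exactly when $a>u\cdot x$. Call the meeting point $au+x'$. For $a$ in a fixed class modulo $\ell$, the jump is $q^{a^2/2}$ times a fixed $\mathbb C[a,E_2]$-linear combination of the $\operatorname{CT}_{x'}\psi_m$.

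Insert the inductive formula and put $\nu=au+\nu'$. The conditions $a>u\cdot x$ and $\nu'-x'\in\mathcal C'$ together say that $\nu-x\in\mathbb R_{>0}d+\mathcal C'$. All the sums converge absolutely, which completes the induction. ∎

## 5. A criterion for maximal depth

In this section fix $\tau=iv$, so that $0<q<1$.

Call an $\varepsilon$-elliptic function $\phi$ *positive* if there is a bounded polytope

$$C=\{x:\ \beta_j\cdot x<d_j\text{ for all }j\},\qquad \beta_j\in V_{\mathbb Q},\quad d_j\in\mathbb Q_{>0},$$

such that:

- $\phi$ is holomorphic for $x\in C$;
- its Fourier series there has nonnegative coefficients and a positive constant term;
- for each $j$, the series $(1-q^{d_j}\mathbf e(-\beta_j\cdot z))\phi$ has nonnegative coefficients.

These conditions persist when a pair $(\beta_j,d_j)$ is multiplied by a positive integer.

**Theorem 5.1.** *If $\phi$ is positive, then $I[\phi]$ is not the restriction to $\tau=iv$ of an element of $\widehat{\mathcal M}^{n-1}$.*

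We attach to $I[\phi]$ a tensor that vanishes in lower depth. We then show that its leading coefficient is positive.

### 5.1. The symbol

Work on the half-plane $\operatorname{Re}s>v$, with the principal root $\sqrt s$. Let $\mathcal F_0$ be the field of meromorphic functions there that have a nonzero period in $i\mathbb Q$, and put $\mathcal F=\mathcal F_0(\sqrt s)$. The function $s$ is transcendental over $\mathcal F_0$. The series

$$\theta^j_{a,\ell}=\sum_{r\in a+\ell\mathbb Z}r^je^{-\pi(s-\varepsilon v)r^2}$$

lie in $\mathcal F_0$. Let $G$ be the span of those with $j\ge1$.

**Lemma 5.2.** *The map $G\to\mathcal F/\partial_s\mathcal F$ given by $g\mapsto s^{-1/2}g$ is injective.*

*Proof.* If $s^{-1/2}g$ is a derivative, then $g=sR'+R/2$ for some $R\in\mathcal F_0(s)$.

The derivative of a monic irreducible polynomial in $\mathcal F_0[s]$ is nonzero and has smaller degree. Differentiation therefore raises the order of any pole of $R$. So $R$ has no pole except possibly at $s=0$. A pole of order $j$ there would persist in $sR'+R/2$, with leading coefficient multiplied by $\frac12-j$. Hence $R=\sum_{j=0}^Np_js^j$ is a polynomial.

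Suppose $N\ge1$ and $p_N\ne0$. Then $p_N'=0$, and $p_{N-1}'=-(N+\frac12)p_N$ is a nonzero constant. This contradicts periodicity. Thus $N=0$, $p_0'=0$, and $g$ is constant. Elements of $G$ tend to zero as $s\to+\infty$, so $g=0$. ∎

Let $\mathcal I_d$ be the $\mathcal F$-span of the iterated integrals $\int f_1\int f_2\cdots\int f_j$ with $j\le d$ and $f_i\in\mathcal F$. Each argument involves only finitely many integrands, and we work on a disc where they are holomorphic. By (1.1), elements of $\widehat{\mathcal M}^d$ restrict to elements of $\mathcal I_d$.

We use the following form of Chen's independence theorem [DDMS, Theorem 1].

> If elements of the differential field $\mathcal F$ are $\mathbb C$-linearly independent modulo $\partial_s\mathcal F$, then the iterated integrals formed from them are linearly independent over $\mathcal F$.

If one integrand is a derivative, integration by parts expresses an iterated integral through shorter ones. So every iterated integral can be rewritten using integrands that are independent modulo derivatives. The theorem then shows that iterated integration gives an injection $(\mathcal F/\partial_s\mathcal F)^{\otimes n}\to\mathcal I_n/\mathcal I_{n-1}$. Combining this with Lemma 5.2 gives an injection

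$$G^{\otimes n}\hookrightarrow\mathcal I_n/\mathcal I_{n-1}.$$

**Lemma 5.3.** *The class of $I[\phi]$ is the image of a tensor $\Sigma[\phi]\in G^{\otimes n}$. It satisfies*

$$\Sigma[\phi]=\sum_\alpha\frac{\pi i}\ell\sum_{a,b\bmod\ell}\ \sum_{m\ge0}\frac{(-2\pi i\varepsilon)^m}{m!}\;\theta^{m+1}_{a,\ell}\otimes\Sigma\big[\operatorname*{Res}_{t=0}t^m\phi_{a,b}\big].\tag{5.1}$$

*Proof.* Let $E$ be a primitive of $e^{-\pi\xi^2}$. Then

$$s^{-1/2}\Big(\theta^1_{a,\ell}+\frac{i\varepsilon t}s\theta^0_{a,\ell}\Big)e^{\pi t^2/s}=2\sum_{r\in a+\ell\mathbb Z}e^{\pi\varepsilon vr^2}\,\mathbf e(-\varepsilon rt)\;\partial_sE\Big(\sqrt s\,r-\frac{i\varepsilon t}{\sqrt s}\Big).$$

In the Taylor expansion of $E(\sqrt s\,r-i\varepsilon t/\sqrt s)$, the coefficients of positive powers of $t$ lie in $e^{-\pi sr^2}\mathbb C[r,s^{\pm1/2}]$. They contribute derivatives of elements of $\mathcal F$. So, coefficientwise in $t$ and modulo $\partial_s\mathcal F$, the expression equals

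$$s^{-1/2}\sum_{m\ge0}\frac{(-2\pi i\varepsilon t)^m}{m!}\,\theta^{m+1}_{a,\ell}.$$

Now apply (4.1) and induction, starting from $\Sigma[\phi]=\phi$ for $n=0$. ∎

The symbol $\Sigma[\phi]$ is linear in $\phi$ and invariant under $T_{0,\nu}$, because $I$ is. To prove Theorem 5.1 it suffices to show that $\Sigma[\phi]\ne0$.

### 5.2. Coefficients of the symbol

Fix $r>0$ and $g\in G$. For sufficiently divisible $N$, the coefficient of $e^{-\pi(s-\varepsilon v)R^2}$ in $g$ is a polynomial in $R$ on the progression $R\in r(1+N\mathbb N)$. Let $D_{r,m}(g)$ be $(-\varepsilon)^m$ times the coefficient of $R^{m+1}$ in this polynomial. This defines linear functionals $D_{r,m}$ on $G$.

For a wall $H$ at distance $r$ from $0$, choose the sign of $u$ so that $H=\{u\cdot x=r\}$. Put

$$\Phi_H=\ell^{-1}\sum_{b\bmod\ell}\phi_{r,b},$$

and let $\Phi_{H,m}$ be the coefficient of $\varrho^{-m-1}$ in $\Phi_H(-i\varrho,\cdot)$. Formula (5.1) is unchanged under $u\mapsto-u$. Applying $D_{r,m}$ to its first tensor factor gives

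$$D_{r,m}\Sigma[\phi]=\frac{(2\pi)^{m+1}}{2\,m!}\sum_{\operatorname{dist}(0,H)=r}\Sigma[\Phi_{H,m}].\tag{5.2}$$

Order the pairs $(r,m)$ first by increasing $r$ and then by *decreasing* $m$. Order words of $n$ pairs lexicographically. Each word gives a functional $D_{r_1,m_1}\otimes\dots\otimes D_{r_n,m_n}$ on $G^{\otimes n}$.

Say that a tensor has *positive leading term* if some word takes a positive value on it and all earlier words vanish on it. A nonempty finite sum of such tensors again has positive leading term.

### 5.3. Proof of Theorem 5.1

We show by induction on $n$ that $\Sigma[\phi]$ has positive leading term whenever $\phi$ is positive. For $n=0$, $\phi$ is a positive number.

Enlarge the arrangement so that the bounding hyperplanes of $C$ are walls. Let $r=\operatorname{dist}(0,\partial C)$. A wall that meets $C$ carries no pole of $\phi$. Hence (5.2) vanishes at distances less than $r$. At distance $r$, only bounding hyperplanes of $C$ contribute.

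Let $H=\{u\cdot x=r\}$ be one of these. The point $ru$ lies on no other bounding hyperplane, since a bounding hyperplane through $ru$ must be tangent to the ball of radius $r$. The corresponding facet is therefore $ru+C'$, where

$$C'=\{x'\in V':\ \beta_j'\cdot x'<d_j'\},\qquad d_j'=d_j-r\,\beta_j\cdot u>0.$$

Here $\beta_j'$ is the projection of $\beta_j$ to $V'$, and the indices defining $H$ are omitted. Any other wall through this open facet meets $C$. So over $C'$, and near $t=0$, the only pole of $\Phi_H$ is $t=0$.

The sum over $b$ in $\Phi_H$ keeps exactly the Fourier modes $\mathbf e(-\nu\cdot z)$ with $\nu\cdot u\in|\alpha|\mathbb Z$. Rescale the pairs $(\beta_j,d_j)$ so that $\beta_j\cdot u\in|\alpha|\mathbb Z$. For small $\varrho>0$, expand near $x'=0$:

$$\Phi_H(-i\varrho,z')=\sum_{\nu'}B_\varrho(\nu')\,\mathbf e(-\nu'\cdot z').$$

This evaluates $\phi$ at points lying over $C$. Positivity of $\phi$ gives

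$$B_\varrho(\nu')\ge0,\qquad B_\varrho(\nu'+\beta_j')\ge q^{d_j'}e^{-2\pi\varrho\,\beta_j\cdot u}\,B_\varrho(\nu').\tag{5.3}$$

Let $(\beta,d)$ be a pair defining $H$. For every integer $N\ge0$, the coefficient of $\mathbf e(-N\beta\cdot z)$ in $\phi$ is at least $q^{Nd}$ times the constant term. Thus

$$B_\varrho(0)\gg\sum_{N\ge0}e^{-2\pi\varrho N|\beta|}\longrightarrow\infty\qquad(\varrho\to0^+).$$

So the meromorphic function $B_\varrho(0)$ has a pole at $\varrho=0$, of some order $m_H+1\ge1$.

Since $C'$ is bounded, the rational vectors $\beta_j'$ positively span $V'$. The monoid $M'$ that they generate is therefore a lattice. Average $\Phi_H$ over real translations by the dual lattice of $M'$. This keeps only the modes $\nu'\in M'$ and changes none of the symbols $\Sigma[\Phi_{H,m}]$.

For $\nu'\in M'$, write $-\nu'$ as a sum of the $\beta_j'$. Then (5.3) gives $B_\varrho(\nu')=O(B_\varrho(0))$ as $\varrho\to0^+$. After averaging, we therefore have:

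- $\Phi_{H,m}=0$ for $m>m_H$;
- $\Phi_{H,m_H}$ has Fourier coefficients $\lim_{\varrho\to0}\varrho^{m_H+1}B_\varrho(\nu')$, so by (5.3) it is positive with respect to $C'$.

Let $m$ be the largest $m_H$ among the bounding hyperplanes at distance $r$. By (5.2), every pair earlier than $(r,m)$ annihilates $\Sigma[\phi]$. The tensor $D_{r,m}\Sigma[\phi]$ is a positive multiple of a nonempty sum of symbols of positive functions in $n-1$ variables. By induction it has positive leading term, and hence so does $\Sigma[\phi]$. ∎

## 6. Proof of Theorem A

### 6.1. Characters as Jacobi forms

Let $\Delta_\lambda$ be the set of *integral* real roots, meaning those $\beta$ with $\langle\lambda,\beta^\vee\rangle\in\mathbb Z$. Let $W_\lambda$ be the subgroup of the Weyl group $W$ generated by their reflections.

Admissibility means that $\mathbb Q\Delta_\lambda=\mathbb QQ$ and that $\langle\lambda+\rho,\beta^\vee\rangle>0$ for all positive $\beta\in\Delta_\lambda$. It implies that $k$ and $\bar\lambda$ are rational and that $k+h^\vee>0$. The Kac–Wakimoto formula [KW1] and the denominator identity give

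$$\operatorname{ch}L(\lambda)=\frac{\sum_{g\in W_\lambda}\det(g)\,e^{g(\lambda+\rho)}}{\sum_{g\in W}\det(g)\,e^{g\rho}}=\frac{\sum_{g\in W_\lambda}\det(g)\,e^{g(\lambda+\rho)}}{e^\rho\prod_{\beta>0}(1-e^{-\beta})^{\operatorname{mult}\beta}}.\tag{6.1}$$

Let $V$ be the real span of the finite parts of the roots, with inner product $x\cdot y=|k|(x|y)$. Specialize $e^\nu=\mathbf e((\nu|z-\tau\Lambda_0))$, so that $e^{-\delta}=q$.

For a real root $\beta$, put $\beta(x)=(\beta|\Lambda_0-x)$. Then $|e^{-\beta}|=|q|^{\beta(x)}$. The character converges over the alcove $A=\{x:\alpha_i(x)>0\text{ for all }i\}$. There the normalized character is

$$\chi_\lambda=q^{\frac{|\lambda+\rho|^2}{2(k+h^\vee)}-\frac{|\rho|^2}{2h^\vee}}\operatorname{ch}L(\lambda)=\sum_{\mu\bmod\delta}c^\lambda_\mu\;q^{(\bar\mu|\bar\mu)/2k}\,\mathbf e((\bar\mu|z)).$$

The group $W_\lambda$ contains a lattice of translations of rank $n$, with finite index. So, after normalization, the numerator and denominator in (6.1) are finite sums of theta functions with rational characteristics. They have weight $n/2$ and levels $k+h^\vee$ and $h^\vee$ respectively.

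Thus $\chi_\lambda$ is a Jacobi form of weight $0$ in the sense of §1.4, and $c^\lambda_\mu=h_{\bar\mu/k}(\tau;x)$ for $x\in A$. We define

$$\widehat c^{\,\lambda}_\mu=\widehat h_{\bar\mu/k}[\chi_\lambda].$$

Theorem B now gives part (4) and the first two sentences of part (1).

For part (3), recall from [KW2, Theorem 3.6] that the principal admissible characters of level $k$ satisfy

$$\chi_\lambda(-1/\tau,z/\tau)=\mathbf e\big(k(z|z)/2\tau\big)\sum_{\lambda'}S_{\lambda\lambda'}\,\chi_{\lambda'}(\tau,z).$$

For these weights, $W_\lambda$ contains the translations by $p'\bar Q^\vee$, and $p'\bar\lambda\in\bar P$. We may therefore take $L=p'\bar Q^\vee$, so that $L^*=(kp')^{-1}\bar P$.

Part (3) is now Theorem B(b). The terms with $\bar\mu'\notin\bar\lambda'+\bar Q$ have zero holomorphic part, and so vanish by Proposition 2.1.

### 6.2. The holomorphic parts are string functions

If $\beta\in\Delta_\lambda$, the numerator of (6.1) vanishes on $e^\beta=1$, because the terms for $g$ and $s_\beta g$ cancel there. The denominator has simple zeros. So the poles of $\chi_\lambda$ lie only over the walls $\beta(x)=0$ with $\beta$ *non-integral*.

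The point that determines $(\widehat c^{\,\lambda}_\mu)^+$ is $x_\mu=-\bar\mu/k$, and

$$\beta(x_\mu)=(\beta|\mu)/k.$$

For non-integral $\beta$ this is nonzero, since $\langle\mu,\beta^\vee\rangle\equiv\langle\lambda,\beta^\vee\rangle\not\equiv0\pmod{\mathbb Z}$. Hence $x_\mu$ lies on no wall carrying a pole, and no averaging is needed in Theorem B(a).

If $\mu/k$ is dominant, then $x_\mu$ lies in the closure of $A$. Therefore $(\widehat c^{\,\lambda}_\mu)^+=c^\lambda_\mu$.

In general $\mu/k$ has level one, so there is $g\in W$ such that $\mu'/k$ is dominant, where $\mu'=g^{-1}\mu$. Let $g_0$ have minimal length in $W_\lambda g$. Then $g_0^{-1}$ keeps the positive roots of $\Delta_\lambda$ positive. It follows that $\lambda'=g_0^{-1}(\lambda+\rho)-\rho$ is admissible. Also $\mu'\in\lambda'+Q$.

By (6.1), $\operatorname{ch}L(\lambda)=\pm g\operatorname{ch}L(\lambda')$ as meromorphic functions. So over the alcove $gA$, whose closure contains $x_\mu$, the expansion of $\operatorname{ch}L(\lambda)$ is $\pm\sum_\nu\dim L(\lambda')_\nu\,e^{g\nu}$. This gives $(\widehat c^{\,\lambda}_\mu)^+=\pm c^{\lambda'}_{\mu'}$ and completes part (1).

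### 6.3. Exact depth

Suppose that $L(\lambda)$ is not integrable, so that some real root is non-integral. The same then holds for $\lambda'$. By part (1), we may assume that $\mu/k$ is dominant. Put

$$C=\{x:\ \beta(x)>0\text{ for all non-integral positive real roots }\beta\}.$$

This set contains $A$ and $x_\mu$, and $\chi_\lambda$ is holomorphic over it. We check three further facts.

*$C$ is a bounded polytope.* Let $U\neq0$ be the span of the finite parts of the non-integral real roots. Reflections in integral roots permute the non-integral roots, so their linear parts preserve $U$. Reflections in vectors of $U$ also preserve $U$. The finite Weyl group acts irreducibly, so $U=V$.

If $\beta$ is non-integral, then so are the positive real roots $\pm\beta+N\delta$ for large, sufficiently divisible $N$. Hence $C$ is bounded. Since the walls are locally finite, finitely many inequalities define it.

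*For each non-integral positive real root $\beta$, the series $(1-e^{-\beta})\operatorname{ch}L(\lambda)$ has nonnegative coefficients.* Let $(e_\beta,\beta^\vee,f_\beta)$ be the associated $\mathfrak{sl}_2$-triple. The operator $e_\beta$ is locally nilpotent on $L(\lambda)$. A nonzero weight vector killed by $f_\beta$ would generate a finite-dimensional $\mathfrak{sl}_2$-module. Its weight would then be integral on $\beta^\vee$, which is impossible. So $f_\beta$ is injective, which proves the claim.

*The string function $c^\lambda_\mu$ is nonzero.* Take a nonzero vector of weight $\nu$ and any real root $\alpha$. Put $\beta=-\alpha+N\delta$, with $N$ large and sufficiently divisible. Then $e_\beta$ kills the vector, so $e_\beta f_\beta$ multiplies it by $\langle\nu,\beta^\vee\rangle$. This is nonzero for large $N$, because $k\ne0$. Hence $\nu+\alpha-N\delta$ is a weight. Repeating this step reaches every class of $\lambda+Q$ modulo $\delta$.

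These facts show that at $\tau=iv$ the function $\phi=T_{x_\mu,0}\chi_\lambda$ is positive with respect to $C-x_\mu$. The defining pairs are $(\bar\beta/|k|,\ \beta(x_\mu))$.

By Theorem 5.1, $\widehat c^{\,\lambda}_\mu=I[\phi]$ does not lie in $\widehat{\mathcal M}^{n-1}$. By (2.1), $c^\lambda_\mu\notin\mathcal M^{n-1}$. This proves part (2). ∎

**Example.** For the vacuum module of $A_1^{(1)}$ at level $1/2$ and $\mu=\lambda$, the poles are simple and lie over $a\in\frac12+\mathbb Z$, with alternating residues. The theta series in (4.1) combine to $\sum_{m\equiv1\,(4)}m\,\mathbf e(-wm^2/8)$, the cube of the Dedekind eta function at $-w$. This is the shadow found in [BM].

## 7. Higher Kronecker sums

**Corollary C.** *Let $n\ge2$, and put $z_1=-\zeta_1$ and $z_n=0$. Then*

$$K_n(\zeta)=\operatorname{CT}_{z_2,\dots,z_{n-1}}\ \prod_{j=2}^nK_2(\zeta_j+z_j,\ z_j-z_{j-1}),\tag{7.1}$$

*where $\operatorname{Im}z_j=-(n-j)\varrho$ for $2\le j<n$ and $\varrho>0$ is small. If all $\zeta_j\in\mathbb Q\tau+\mathbb Q$, then $K_n\in\mathcal M^{n-2}$ with $\varepsilon=1$.*

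*Proof.* Expand the $j$th factor as a sum over pairs $(m_j,l_{j-1})$ that are both nonnegative or both negative. Taking the constant term imposes $l_j=l_{j-1}+m_j$ for $2\le j<n$.

Put $m_1=l_1$. Then $l_j=m_1+\dots+m_j$, and the $m_j$ are all nonnegative or all negative. The exponent of $q$ is $\sum_jm_jl_{j-1}=\sum_{i<j}m_im_j$, and the negative terms have sign $(-1)^{n-1}$. This proves (7.1).

By Kronecker's identity, $K_2(\zeta_1,\zeta_2)$ is a theta quotient of weight one. Its index is the quadratic form $\zeta_1\zeta_2$, and its poles are at $\zeta_i\in\mathbb Z\tau+\mathbb Z$.

At torsion points, the product in (7.1) is therefore $q^r\mathbf e(\mu\cdot z)$ times a Jacobi form, with $r$ and $\mu$ rational. Its index is

$$\sum_{j=2}^{n-1}z_j^2-\sum_{j=3}^{n-1}z_jz_{j-1}.$$

This is the positive definite form of the root lattice $A_{n-2}$, so Theorem B applies. ∎

For $n=3$ this recovers the mixed mock modularity found in [M]. Sums of this kind can also be approached through indefinite theta series [ABMP, N].
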